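\documentclass[12pt, leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theo]{Remark}
\newtheorem{notation}[theo]{Notation}
\numberwithin{equation}{section}

\newcommand{\Br}{\mathrm{Br}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\img}{\mathrm{Im}}
\newcommand{\Ker}{\mathrm{Ker}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Nm}{\mathrm{N}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\rat}{\mathbf{Q}}
\newcommand{\ent}{\mathbf{Z}}
\newcommand{\gm}{\mathbf{G}_m}

\begin{document}

\title[Norm equations and unramified Brauer groups]
{Norm equations with a cyclic factor and unramified Brauer groups: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L$ be an \'etale algebra over a field $k$, one of whose factors is a cyclic
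extension of $k$, and let $a \in k^{\times}$. Bayer-Fluckiger and Lee determined the
unramified Brauer group of the variety $\Nm_{L/k}(t)=a$, with explicit generators.
We give a short algebraic proof of their theorem, based on the units and the monomial
valuations of this variety. It needs no hypothesis on the characteristic of $k$ or on
the degree of the cyclic factor.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a field, let $K/k$ be a cyclic extension of degree $d$, and let
$L = K \times \prod_{i \in I} K_i$, where $(K_i)_{i \in I}$ is a finite family of finite
separable extensions of $k$. For $a \in k^{\times}$, the equation
$$\Nm_{L/k}(t) = a$$
defines an affine $k$-variety $X$, of which we fix a smooth compactification $X^c$.
The norm of the factor $K_i$ is an invertible function $N_i$ on $X$. Together with an
injective character $\chi : \Gal(K/k) \to \rat/\ent$, it defines a cyclic algebra
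$(N_i,\chi)$.

\medskip
Bayer-Fluckiger and Lee \cite{BL} attach to $L$ a finite group $C(L)$ of families
$c = (c(i))_{i \in I}$. It is defined by congruences, and contains the group $D$ of
constant families (see Notation \ref{group}). Our purpose is to give a direct proof of
the following result (Theorem \ref{main}).

\medskip
\noindent
{\bf Theorem.} {\it The map $u : c \mapsto \sum_{i \in I} c(i)(N_i,\chi)$ gives an
isomorphism}
$$C(L)/D \simeq \Br(X^c)/\img(\Br(k)).$$

When $d$ is a power of a prime $p \neq {\rm char}(k)$, this is the main theorem of
\cite{BL} (Theorem 5.3 there). Neither restriction is needed here. The following special
case (Proposition \ref{bicyclic}) shows what the answer can look like.

\medskip
\noindent
{\bf Theorem.} {\it Suppose that the factors of $L$ are $r \ge 2$ pairwise linearly
disjoint cyclic extensions of degree $d$, all contained in a Galois extension of $k$ with
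group $(\ent/d\ent)^2$. Then $\Br(X^c)/\img(\Br(k))$ is a free $\ent/d\ent$-module of rank
$r-2$, and any $r-2$ of the classes $(N_i,\chi)$ form a basis.}

\medskip
This case goes back to Colliot-Th\'el\`ene \cite[\S 4]{CT} for $d = 2$, to Bayer-Fluckiger
and Parimala \cite{BP} for $d = p$, and to \cite{BL} for $d = p^n$.

\medskip
In \cite{BL}, the classes $u(c)$ are shown to be unramified by an induction on the support
of $c$, injectivity comes from a projection to an affine space, and surjectivity is
obtained by counting. The count is the deep part. One passes from $X$ to the norm one
torus \cite{BP}, then to the cohomology of its character lattice \cite{CTS}, and then to a
number field by a theorem of Fr\"ohlich \cite{F}. There one applies Chebotarev's theorem
and the computations of Tate-Shafarevich groups in \cite{BLP} and \cite{Lee}, and a
combinatorial argument identifies the outcome with $C(L)/D$.

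\medskip
The proof below uses none of these results, and involves no induction and no counting.
Over $K$, the variety $X$ is open in an affine space. Because of this, the units of $X$
show that every unramified class has the form $\sum c(i)(N_i,\chi)$ up to a constant, with
$c$ unique modulo $D$. It remains to decide which of these sums are unramified. We list
the values that the valuations can take on the $N_i$, and read off the congruences defining
$C(L)$ as a condition that is both necessary and sufficient.

\medskip
Several ingredients are borrowed. Rationality over a cyclic extension is exploited in
\cite[Proposition 1.1]{CT}, and for our variety in \cite{BP}. Lemma \ref{criterion} is a
form of the classical fact that $(f,\chi)$ is unramified exactly when the divisor of $f$ is
a norm; see \cite[\S 3]{VA} for this method of finding Brauer classes. The first half of
Lemma \ref{values} condenses the orbit argument of \cite[Lemma 5.7]{BL}. Its second half
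uses the usual monomial valuations of toric geometry. Combined with the computation of the
units, it is what makes the arithmetic unnecessary.

\medskip
Here is the plan. In \S \ref{definitions} we state the general facts on Brauer groups that
we use, and define $C(L)$. Units are treated in \S \ref{units section}, and valuations in
\S \ref{unramified section}, where the theorem is proved. In \S \ref{global section} we
deduce the description of the locally constant classes over a global field.

\section{Notation and definitions}\label{definitions}

{\bf Brauer groups}

\medskip
We write $\Br(Y) = H^2_{\text{\'et}}(Y,\gm)$. The following standard facts hold in every
characteristic.

\begin{itemize}
\item[(B1)] The Brauer group of a regular integral noetherian scheme injects into that of
its function field (\cite[\S 3.5]{CTSk}). We regard it as a subgroup.
\item[(B2)] If $Y$ is a smooth proper integral variety over a field $F$, then
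$\Br(Y) = \bigcap_R \Br(R)$, where $R$ runs over the discrete valuation rings containing
$F$ with field of fractions $F(Y)$ (\cite[Theorem 1.2]{C}, \cite[\S 6.2]{CTSk}).
\item[(B3)] If moreover $F(Y)$ is purely transcendental over $F$, then
$\Br(F) \to \Br(Y)$ is an isomorphism (\cite[\S\S 6.1, 6.2]{CTSk}).
\end{itemize}

Set $\Delta = \Gal(K/k)$. For a commutative $k$-algebra $R$, set $R_K = R \otimes_k K$, and
let $\Nm : R_K^{\times} \to R^{\times}$ be the norm. For $f \in R^{\times}$, let
$(f,\chi) \in \Br(R)$ be the cup product of $f$ with the coboundary
$\delta\chi \in H^2(\Delta,\ent)$. If $R$ is a field, this is the class of the usual cyclic
algebra (\cite[\S 4.7]{GS}); the sign convention plays no role. The next lemma is classical.

\begin{lemma}\label{cyclic}
{\rm (i)} If $\Pic(R_K) = 0$, then $f \mapsto (f,\chi)$ induces an isomorphism
$$R^{\times}/\Nm(R_K^{\times}) \simeq \Ker[\Br(R) \to \Br(R_K)].$$

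{\rm (ii)} The map $\Br(k) \to \Br(K)^{\Delta}$ is surjective.
\end{lemma}

\begin{proof}
As $\Pic(R_K) = 0$, the Hochschild-Serre spectral sequence of $R_K/R$ gives the exact
sequence
$$0 \to H^2(\Delta,R_K^{\times}) \to \Br(R) \to \Br(R_K)^{\Delta} \to
H^3(\Delta,R_K^{\times}).$$
Since $\Delta$ is cyclic, cup product with $\delta\chi$ identifies the first group with
$R^{\times}/\Nm(R_K^{\times})$, and the last one with $H^1(\Delta,R_K^{\times})$. For
$R = k$, the latter is zero by Hilbert's Theorem 90.
\end{proof}

{\bf Coordinates on $X$}

\medskip
Set $K_0 = K$, where $0 \notin I$. Choose a finite Galois extension $\cK/k$ containing all
the $K_i$, with group $G$, and view $\chi$ as a character of $G$. For an intermediate field
$F$, write $G_F = \Gal(\cK/F)$. For $i \in I \cup \{0\}$, let $\Sigma_i \simeq G/G_{K_i}$
be the set of $k$-embeddings of $K_i$ in $\cK$, and let $\Sigma$ be the disjoint union of
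these sets.

Each $\sigma \in \Sigma$ defines a linear form $y_\sigma$ on $L \otimes_k \cK$. These forms
are a system of coordinates, $G$ permutes them by $g(y_\sigma) = y_{g\sigma}$, and we have
\begin{equation}\label{equation}
\cK[X] = \cK[y_\sigma : \sigma \in \Sigma]\Big/\Big(\prod_{\sigma \in \Sigma} y_\sigma - a\Big),
\qquad N_i = \prod_{\sigma \in \Sigma_i} y_\sigma.
\end{equation}
In particular, $N_0 \prod_{i \in I} N_i = a$.

Let $\iota \in \Sigma_0$ be the inclusion of $K$. Solving the equation for $y_\iota$, we
see that $\cK[X]$ is the ring of Laurent polynomials in the $y_\sigma$ with
$\sigma \neq \iota$. Thus $X$ is smooth and geometrically integral. The same elimination
works over $K$: we have $L \otimes_k K = K \times L'$, and the projection to $L'$
identifies $X_K$ with the open subset $\Nm_{L'/K} \neq 0$ of an affine space. Hence
\begin{equation}\label{rational}
\Pic(X_K) = 0 \quad \text{and} \quad \Br(K) \xrightarrow{\ \sim\ } \Br(X^c_K) \subset \Br(X_K),
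\end{equation}
by (B3) and (B1). A class in $\Br(X)$ is called {\it constant} if it comes from $\Br(k)$.

\bigskip
{\bf The group $C(L)$}

\begin{notation}\label{group}
Let $i \in I \cup \{0\}$. Set $d_i = [KK_i:K_i] = |\chi(G_{K_i})|$. For $g \in G$, let
$A_i(g)$ be the subgroup of $\rat/\ent$ generated by the elements
$$|O| \, \chi(g), \qquad O \text{ an orbit of } \langle g \rangle \text{ in } \Sigma_i,$$
and let $d_i(g)$ be its order. The element $g^{|O|}$ lies in a conjugate of $G_{K_i}$, so
$A_i(g) \subset \chi(G_{K_i})$. Thus $d_i(g)$ divides $d_i$. Note that $d_0 = 1$ and
$A_0(g) = 0$.

Set $P = \bigoplus_{i \in I} \ent/d_i\ent$. Let $C(L)$ be the group of $c \in P$ such that
$$c(i) \equiv c(j) \mod \gcd(d_i(g),d_j(g)) \qquad \text{for all } g \in G
\text{ and } i,j \in I,$$
and let $D \subset C(L)$ be the subgroup generated by $(1,\dots,1)$.
\end{notation}

\begin{remark}\label{comparison}
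For $d = p^n$, these are the groups $C(L)$ and $D$ of \cite[Notation 3.4 and 4.6]{BL}.
There, $d_i$ is written $p^{e_i(n)}$, and $C(L)$ consists of the $c \in P$ such that
$c(i) \equiv c(j)$ mod $p^m$ whenever $1 \le m \le n$ and
$\Gamma_i^m \cap \Gamma_j^m \neq \varnothing$. Here $\Gamma_i^m$ is the set of conjugacy
classes of the elements having a power in $G_{E_i(n-m)} \setminus G_{E_i(n-m+1)}$, where
$E_i(l)$ is the compositum of $K_i$ with the subfield of $K$ of degree $p^l$.

This difference is the set of $h \in G_{K_i}$ such that $\chi(h)$ has order $p^m$. So the
class of $g$ is in $\Gamma_i^m$ if and only if some power $h$ of $g$ fixes a point of
$\Sigma_i$ and has $\chi(h)$ of order $p^m$. The stabilizer in $\langle g \rangle$ of a
point of an orbit $O$ is generated by $g^{|O|}$, so this says that $p^m$ divides $d_i(g)$.
The two systems of congruences are therefore the same.
\end{remark}

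\section{Norm equations and units}\label{units section}

In this section we show that, up to constants, all unramified classes are combinations of
the $(N_i,\chi)$, and we find the relations between the latter.

\begin{lemma}\label{units}
{\rm (i)} Each unit of $k[X]$ can be written uniquely as $b \prod_{i \in I} N_i^{c(i)}$,
with $b \in k^{\times}$ and $c(i) \in \ent$.

{\rm (ii)} The group $\Nm(K[X]^{\times})$ is generated by $\Nm(K^{\times})$, by $N_0$, and
by the $N_i^{d_i}$ for $i \in I$.
\end{lemma}

\begin{proof}
A unit of the Laurent polynomial ring $\cK[X]$ is a monomial
$b \prod_{\sigma \in \Sigma} y_\sigma^{m(\sigma)}$, and it determines
$m : \Sigma \to \ent$ up to an additive constant. If it is fixed by $g \in G$, then the
function $m \circ g - m$ is constant. Its values have sum zero, so it vanishes, and then
$g(b) = b$. Hence, for $F = k$ or $K$, the group $F[X]^{\times}$ is generated by
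$F^{\times}$ and the products $y_S = \prod_{\sigma \in S} y_\sigma$, where $S$ runs over
the $G_F$-orbits in $\Sigma$.

For $F = k$, these products are $N_0 = a \prod_{i \in I} N_i^{-1}$ and the $N_i$ with
$i \in I$. The latter are monomials in disjoint sets of Laurent variables, which gives (i).

For $F = K$, the group $\Delta = G/G_K$ permutes the $G_K$-orbits $S \subset \Sigma_i$
transitively, with stabilizers of order $|G_K G_{K_i}/G_K| = d_i$. Therefore
$\Nm(y_S) = N_i^{d_i}$, which gives (ii).
\end{proof}

Since $N_i^{d_i}$ is a norm, we obtain a well-defined homomorphism
$$u : P \to \Br(X), \qquad u(c) = \sum_{i \in I} c(i)(N_i,\chi).$$
We have $u(c) = (f_c,\chi)$, where $f_c = \prod_{i \in I} N_i^{c(i)}$ for any choice of
integers representing the $c(i)$.

\begin{prop}\label{generation}
{\rm (i)} For $c \in P$, the class $u(c)$ is constant if and only if $c \in D$.

{\rm (ii)} Each element of $\Br(X^c)$ is the sum of a constant class and a class $u(c)$
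with $c \in P$.
\end{prop}

\begin{proof}
By \eqref{rational}, Lemma \ref{cyclic} (i) applies to $k[X]$ as well as to $k$.

(i) The class $u(c)$ vanishes on $X_K$. If it comes from $\beta \in \Br(k)$, then $\beta$
is split by $K$, by \eqref{rational}, and so $\beta = (b,\chi)$ with $b \in k^{\times}$.
Therefore $u(c)$ is constant if and only if $f_c \in k^{\times} \Nm(K[X]^{\times})$. By
Lemma \ref{units} (ii), this group is generated by $k^{\times}$, by $\prod_{i \in I} N_i$
and by the $N_i^{d_i}$. By the uniqueness in Lemma \ref{units} (i), it contains $f_c$ if
and only if $c \in D$.

(ii) Let $\alpha \in \Br(X^c)$. Its image in $\Br(X^c_K) = \Br(K)$ is fixed by $\Delta$, so
it comes from some $\beta \in \Br(k)$ by Lemma \ref{cyclic} (ii). Then $\alpha - \beta$
vanishes on $X_K$, and hence equals $(f,\chi)$ for a unit $f$ of $k[X]$. Writing
$f = b f_c$ as in Lemma \ref{units} (i), we get $\alpha = \beta + (b,\chi) + u(c)$.
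\end{proof}

\section{Unramified classes and valuations}\label{unramified section}

We now come to the theorem. The field $k$ and the degree $d$ are still arbitrary.

\begin{theo}\label{main}
For $c \in P$, the class $u(c)$ lies in $\Br(X^c)$ if and only if $c \in C(L)$, and $u$
induces an isomorphism
$$C(L)/D \to \Br(X^c)/\img(\Br(k)).$$
\end{theo}

Two lemmas are needed. In both, $W(g)$ denotes, for $g \in G$, the set of valuations
$w : \cK(X)^{\times} \to \ent$ that are trivial on $\cK$ and satisfy $w \circ g = w$. We do
not require $w$ to be surjective, and we allow $w = 0$.

\begin{lemma}\label{criterion}
Let $f \in k(X)^{\times}$. Then $(f,\chi) \in \Br(X^c)$ if and only if $w(f)\chi(g) = 0$
for all $g \in G$ and all $w \in W(g)$.
\end{lemma}

\begin{proof}
Let $R \supset k$ be a discrete valuation ring with field of fractions $k(X)$, and let $v$
be its normalized valuation. The domains $R_K$ and $R \otimes_k \cK$ are finite and \'etale
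over $R$. Hence they are semilocal principal ideal domains, and $v$ is unramified in
$\cK(X)$. Let $w : \cK(X)^{\times} \to \ent$ be an extension of $v$, and let $H \subset G$
be its stabilizer. The decomposition group of $v$ in $K(X)/k(X)$ is the image of $H$ in
$\Delta$. All residue degrees of this extension at $v$ are thus equal to $|\chi(H)|$, and
$$v(\Nm(K(X)^{\times})) = |\chi(H)| \, \ent.$$

If $(f,\chi)$ lies in $\Br(R)$, then its image in $\Br(R_K) \subset \Br(K(X))$ is zero. By
Lemma \ref{cyclic} (i) for $R$, it is then equal to $(\varepsilon,\chi)$ for some
$\varepsilon \in R^{\times}$. Using the same lemma for the field $k(X)$, we obtain
$$(f,\chi) \in \Br(R) \iff f \in R^{\times} \Nm(K(X)^{\times}) \iff w(f)\chi(H) = 0.$$
Every element of $W(g)$ is zero or an integer multiple of such a valuation $w$ with
$g \in H$. The lemma now follows from (B2).
\end{proof}

\begin{lemma}\label{values}
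Let $g \in G$. The families $\big(w(N_i)\chi(g)\big)_{i \in I}$ with $w \in W(g)$ are
exactly the families $(x_i)_{i \in I}$ such that $x_i \in A_i(g)$ and
$\sum_{i \in I} x_i = 0$.
\end{lemma}

\begin{proof}
The letter $O$ will denote orbits of $\langle g \rangle$ in $\Sigma$. If $w \in W(g)$, then
$w(y_\sigma)$ has the same value $\lambda_O$ for all $\sigma \in O$. For
$i \in I \cup \{0\}$ we get
\begin{equation}\label{orbit sum}
w(N_i)\chi(g) = \sum_{O \subset \Sigma_i} \lambda_O \, |O| \, \chi(g) \ \in A_i(g).
\end{equation}
These elements have sum $w(a)\chi(g) = 0$, and the one with $i = 0$ vanishes because
$A_0(g) = 0$.

Conversely, let $(x_i)$ be as in the statement. For each $i \in I$, choose integers
$\lambda_O$ such that $x_i = \sum_{O \subset \Sigma_i} \lambda_O |O| \chi(g)$. Since
$\sum x_i = 0$, the integer $\sum_{O \not\subset \Sigma_0} \lambda_O |O|$ is a multiple of
the order of $\chi(g)$. This order is the cardinality of each orbit in
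$\Sigma_0 \simeq \Delta$. We can therefore choose the integers $\lambda_O$ for
$O \subset \Sigma_0$ in such a way that
$$\sum_{O \subset \Sigma} \lambda_O |O| = 0.$$
Give $y_\sigma$ the degree $\lambda_O$ for $\sigma \in O$. The relation in
\eqref{equation} is then homogeneous of degree $0$. So the domain $\cK[X]$ is
$\ent$-graded, and $g$ preserves the grading. For $f \neq 0$ in $\cK[X]$, let $w(f)$ be the
lowest degree of a nonzero homogeneous component of $f$. This extends to a valuation
$w \in W(g)$, and \eqref{orbit sum} gives $w(N_i)\chi(g) = x_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We have $w(f_c) = \sum c(i) w(N_i)$. By the two lemmas, $u(c)$ lies in $\Br(X^c)$ if and
only if, for all $g \in G$,
\begin{equation}\label{condition}
\sum_{i \in I} c(i) x_i = 0 \quad \text{whenever } x_i \in A_i(g) \text{ and }
\sum_{i \in I} x_i = 0.
\end{equation}

Suppose that \eqref{condition} holds, and let $i \neq j$. Let $x$ be a generator of
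$A_i(g) \cap A_j(g)$; its order is $\gcd(d_i(g),d_j(g))$. Taking $x_i = x$, $x_j = -x$ and
all other terms zero, we find $(c(i) - c(j))x = 0$. Hence $c \in C(L)$.

Conversely, let $c \in C(L)$ and $g \in G$. The congruences $s \equiv c(i)$ mod $d_i(g)$,
for $i \in I$, are pairwise compatible. They have a common solution $s \in \ent$ by the
Chinese remainder theorem. (If $d = p^n$, take $s = c(j)$ with $d_j(g)$ maximal.) Then
$\sum c(i) x_i = s \sum x_i$ for all $x_i \in A_i(g)$, and \eqref{condition} holds.

This proves the first assertion. The resulting map $C(L) \to \Br(X^c)/\img(\Br(k))$ has
kernel $D$ by Proposition \ref{generation} (i). By Proposition \ref{generation} (ii), any
element of the target is represented by a class $u(c) \in \Br(X^c)$ with $c \in P$, and the
first assertion shows that $c \in C(L)$.
\end{proof}

\begin{remark}
The group $C(L)/D$ does not depend on $a$. We thus also recover the result of \cite{BP}
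that $X$ and the norm one torus of $L$ have the same unramified Brauer group modulo
constants.
\end{remark}

The special case stated in the introduction follows directly from the definition of $C(L)$.

\begin{prop}\label{bicyclic}
Suppose that $G \simeq (\ent/d\ent)^2$, and that the $r = |I| + 1 \ge 2$ factors of $L$ are
pairwise linearly disjoint cyclic extensions of degree $d$. Then all the $(N_i,\chi)$ with
$i \in I$ are unramified, and any $r-2$ of them form a basis of $\Br(X^c)/\img(\Br(k))$
over $\ent/d\ent$.
\end{prop}

\begin{proof}
For $i \in I$ we have $d_i = d$. As $G$ is abelian,
$A_i(g) = \chi(\langle g \rangle \cap G_{K_i})$. If $i \neq j$, then $K_iK_j = \cK$, so
$G_{K_i} \cap G_{K_j} = 1$. Two subgroups of the cyclic group $\langle g \rangle$ with
trivial intersection have coprime orders, hence $d_i(g)$ and $d_j(g)$ are coprime.
Therefore $C(L) = (\ent/d\ent)^I$, and Theorem \ref{main} applies.
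\end{proof}

\section{An application to global fields}\label{global section}

Suppose now that $k$ is a global field, and let $v$ be a place of $k$. A class in
$\Br(X^c)$ is called {\it constant at $v$} if its base change to $k_v$ comes from
$\Br(k_v)$. For $i \in I$ and a place $v'$ of $K_i$ above $v$, let $d_{i,v'}$ be the common
degree over $(K_i)_{v'}$ of the factors of $K \otimes_k (K_i)_{v'}$. Let $d_i(v)$ be the
least common multiple of the $d_{i,v'}$; it divides $d_i$. Let $C_{\rm arith}(L)$ be the
group of $c \in P$ such that, for every place $v$,
\begin{equation}\label{local}
c(i) \equiv c(j) \mod \gcd(d_i(v),d_j(v)) \qquad \text{for all } i,j \in I.
\end{equation}
When $d$ is a power of a prime $p \neq {\rm char}(k)$, the next statement is
\cite[Theorem 6.1]{BL}.

\begin{theo}\label{global}
{\rm (i)} Each class in $\Br(X^c)$ is constant at almost all places.

{\rm (ii)} We have $C_{\rm arith}(L) \subset C(L)$, and $u$ identifies $C_{\rm arith}(L)/D$
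with the subgroup of $\Br(X^c)/\img(\Br(k))$ formed by the classes that are constant at
all places.
\end{theo}

\begin{proof}
Apply Proposition \ref{generation} (i) over $k_v$ to the algebra $L \otimes_k k_v$, taking
a completion of $K$ as the cyclic factor. The other factors are the remaining completions
of $K$ and the fields $(K_i)_{v'}$. For them, the integers playing the role of the $d_i$
are $1$ and $d_{i,v'}$ respectively. Moreover, $N_i$ is the product of the norms of the
$(K_i)_{v'}$. Hence $u(c)$ becomes constant over $k_v$ if and only if some integer is
congruent to $c(i)$ modulo $d_{i,v'}$ for all $i$ and $v'$. By the Chinese remainder
theorem, this is equivalent to \eqref{local}.

Let $v$ be a finite place unramified in $\cK$, with Frobenius element $g$. The places $v'$
of $K_i$ above $v$ correspond to the orbits $O$ of $\langle g \rangle$ in $\Sigma_i$, and
$d_{i,v'}$ is the order of $\chi(g^{|O|})$. Thus $d_i(v) = d_i(g)$, and every
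$c \in C(L)$ satisfies \eqref{local} at $v$. With Theorem \ref{main}, this gives (i). By
Chebotarev's theorem every $g \in G$ arises in this way, so
$C_{\rm arith}(L) \subset C(L)$. Now (ii) follows from Theorem \ref{main} and the first
paragraph.
\end{proof}

\end{document}
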